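\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\U}{{\rm U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\wtl}{\widetilde}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ndo}{\operatorname{End}}
\newcommand{\om}{\operatorname{Hom}}
\newcommand{\beq}{\begin{equation}}
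\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Deformed $W$-algebras as cosets]{Deformed $W$-algebras as cosets of quantum affine algebras in types $A$, $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the coset construction of the Frenkel--Reshetikhin deformed $W$-algebra for every simply laced simple Lie algebra. First, we modify the traces of quantum currents, which are central only at the critical level, so that they act on the tensor product of a level $k$ module with the basic module and commute with the quantum affine algebra. Next, we show that for generic $k$ these fields generate the deformed $W$-algebra with parameters $q^{k+h^\vee}$ and $q^{k+h^\vee+1}$. For a generic Verma module the two algebras form a dual pair, and we find the decomposition explicitly. Finally, we show that the fields and their relations specialize to every positive integer level.
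\end{abstract}

\maketitle

\section*{Introduction}

The Feigin--Frenkel center \cite{FF} is the commutative member of the family of $W$-algebras, which are obtained from an affine Lie algebra at all levels. Quantum analogues of its generators are the traces of quantum currents at the critical level, found by N.~Yu.~Reshetikhin and M.~A.~Semenov-Tian-Shansky \cite{RS}; see also \cite{DE}. For double Yangians, such traces were used to determine the center of the vacuum module in type $A$ in \cite{JKMY}, and in type $B$ by M.~Butorac, N.~Jing and S.~Ko\v{z}i\'{c} \cite{BJK}, who also obtained part of it in types $C$ and $D$. The other members of the quantum family are expected to be the deformed $W$-algebras $\Wc_{q_1,q_2}(\g)$ of E.~Frenkel and N.~Reshetikhin \cite{FR}. However, these are defined by screening operators on a Fock space, and the problem is to obtain them from the quantum affine algebra itself.

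In the undeformed simply laced case, the $W$-algebra is the commutant of the diagonal action on the tensor product of vacuum modules of levels $k$ and $1$. This coset construction goes back to P.~Goddard, A.~Kent and D.~Olive \cite{GKO} and was proved in general by T.~Arakawa, T.~Creutzig and A.~R.~Linshaw \cite{ACL}. A quantum version is suggested by the free field approach to face models, whose spaces of states are multiplicity spaces of such tensor products; see \cite{LP,AJMP,FKO}. For $\mathfrak{sl}_2$ it was given by M.~Jimbo and J.~Shiraishi \cite{JS}. In another direction, A.~Sevostyanov \cite{Se} defined a Drinfeld--Sokolov reduction of quantum affine algebras and related it to the deformed Virasoro algebra for $\mathfrak{sl}_2$. To our knowledge, neither construction has been identified with $\Wc_{q_1,q_2}(\g)$ in general. One difficulty is that no presentation of this algebra is available in general, and even explicit fields are scarce in type $E$; see \cite{As}.

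Here we prove the quantum coset construction for all simply laced $\g$. Let $L$ be the basic module of $\U_q(\widehat\g)$, and set
$$q_1=q^{k+h^\vee},\qquad q_2=q^{k+h^\vee+1}.$$
For generic $k$, we show that $\Wc_{q_1,q_2}(\g)$ acts by intertwiners on $M\ot L$ for every highest weight module $M$ of level $k$. For a generic Verma module we obtain
$$M(k,\lambda)\ot L\,\cong\,\bigoplus_{\beta\in Q}M(k+1,\lambda+\beta)\ot\pi\big(\lambda+\rho-(k+h^\vee)\beta\big),$$
where $Q$ is the root lattice and the Fock modules $\pi(\xi)$ on the right are irreducible and pairwise nonisomorphic; see Theorem \ref{main}. The generators are given by the formula for the central elements, with the trace replaced by a product of two level one vertex operators. The use of vertex operators for this purpose comes from \cite{JS}.

The proof in \cite{ACL} rests on Wakimoto modules. We use instead certain coherent vectors in Verma modules, which play the role of the Heisenberg part of a Wakimoto module. Their pairing is computed from the quantum Casimir operator, in the spirit of the derivation of the quantum KZ equation \cite{IFR}. The quotient of the pairings at levels $k$ and $k+1$ turns out to be the pairing of the Fock space of \cite{FR}. Commutation with the screening operators is then derived from the embeddings of Verma modules, which we use as in the theory of dynamical Weyl groups \cite{EV}.

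Lastly, we show that the generators have no poles at positive integer levels, so that they act, with the same relations, on the multiplicity spaces of integrable modules. We do not prove that these latter spaces are irreducible.

\section{Preliminaries}

\subsection{Quantum affine algebra}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$ with Cartan subalgebra $\h$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, where $i\in I$. We normalize the invariant form by $(\alpha_i,\alpha_i)=2$. Let $Q^+\subset Q$ be the positive cone of the root lattice, $\rho=\sum_i\omega_i$, and $h^\vee$ the Coxeter number. Fix a transcendental $q\in\CC$ and a value of $\log q$. Write $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $C(q)$ be the matrix with entries $[(\alpha_i,\alpha_j)]$ and $\wtl C(q)$ its inverse.

The algebra $\U=\U_q(\widehat\g)$, without the degree operator, is generated by $e_i,f_i,K_i^{\pm1}$ with $i\in I\cup\{0\}$. We use the coproduct
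$$\Delta e_i=e_i\ot1+K_i\ot e_i,\qquad \Delta f_i=f_i\ot K_i^{-1}+1\ot f_i,$$
and denote by $\sigma$ the antipode and by $\gamma$ the canonical central element. Let $\U^+$ and $\U^-$ be generated by the $e_i$ and by the $f_i$ respectively. Weights are elements of $\h^*$, unless they are called affine, and subscripts $\beta\in Q$ indicate weight components.

We recall some facts on the Drinfeld generators $x^\pm_{i,r}$, $h_{i,n}$; see \cite{Be,BCP,Da,KT}, and \cite{FH} for the conventions. We rescale $h_{i,\pm n}$, $n>0$, by powers of $\gamma^{1/2}$ so that they lie in $\U^\pm$. They generate polynomial subalgebras $H^\pm$, and multiplication gives isomorphisms
\beq\label{pbw}
N^+_>\ot H^+\ot N^+_<\cong\U^+,\qquad N^-_<\ot H^-\ot N^-_>\cong\U^-.
\eeq
Here $N^\pm_>$ and $N^\pm_<$ are spanned by the ordered monomials in the real root vectors whose weights are positive and negative roots of $\g$ respectively. The root vectors of weight $\alpha_i$ in $N^-_>$ are the $x^+_{i,-n}$, $n>0$, up to Cartan factors. Modulo $\sum_{\beta\in Q^+\setminus0}\U_{-\beta}\ot\U_\beta$ we have
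\beq\label{cop}
\Delta h_{i,n}\equiv h_{i,n}\ot1+\gamma^n\ot h_{i,n},\qquad \Delta h_{i,-n}\equiv h_{i,-n}\ot\gamma^{-n}+1\ot h_{i,-n}.
\eeq
Let $\Rc=\sum a\ot b=1-(q-q^{-1})\sum_i e_i\ot f_i+\ldots$ be the universal $R$-matrix without its Cartan factor, where $a$ and $b$ run over dual bases of $\U^+$ and $\U^-$. Put $\wtl h_{i,n}=-(q-q^{-1})\sum_j\wtl C_{ij}(q^n)h_{j,n}$. Then
\beq\label{fact}
\Rc=\Rc^>\Rc^0\Rc^<,\qquad \Rc^0=\exp\sum_{n>0,\,j}\frac{n}{[n]}\,\wtl h_{j,n}\ot h_{j,-n}=\exp\sum_{n>0,\,j}\frac{n}{[n]}\,h_{j,n}\ot\wtl h_{j,-n},
\eeq
where $\Rc^>$ and $\Rc^<$ are series of total weight zero with constant term $1$ in $N^+_>\ot N^-_<$ and $N^+_<\ot N^-_>$ respectively.

For $k\in\CC$ and $\lambda\in\h^*$, let $M(k,\lambda)=\U^-v_\lambda$ be the Verma module on which $\gamma=q^k$. It is graded by the weight and by the {\em degree}, which counts the factors $f_0$. Its graded quotients are the highest weight modules of level $k$. The Casimir operator
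\beq\label{cas}
\Omega=\sum\sigma(b)\,a\quad\text{acts by }q^{2n(k+h^\vee)}\text{ on the vectors of weight }\lambda\text{ and degree }n;
\eeq
see \cite[Section 6.1]{Lu}.

Throughout, $q_1=q^{k+h^\vee}$ and $q_2=qq_1$, and we assume that neither is a root of unity. We call $k$ {\em generic} if $q^k$ is transcendental over $\QQ(q)$. We call $\lambda$ {\em generic} if the $q^{(\lambda,\omega_i)}$ are algebraically independent over $\QQ(q,q^k)$.

\subsection{Fundamental modules and level one modules}\label{sec12}

Fix $i\in I$ and let $V$ be the $i$-th fundamental module of $\U$. Its highest vector $v_+$ has weight $\omega_i$ and satisfies
$$h_{j,n}v_+=\delta_{ij}\frac{[n]}{n}v_+,\qquad x^-_{j,r}v_+=\delta_{ij}\,q^r x^-_{i,0}v_+ .$$
The module is generated from $v_+$ by the $x^-_{j,r}$, and on $V$ we have
\beq\label{modes}
[h_{l,n},x^-_{j,r}]=-\frac{[n]}{n}C_{lj}(q^n)\,x^-_{j,r+n},\qquad x^-_{j,r}=\sum_{b,s}r^sb^r\,x_{j,b,s}
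\eeq
for finitely many operators $x_{j,b,s}$, with $s\geqslant0$ and $b\in\{q,q^2,\ldots,q^{h^\vee-1}\}$. The highest monomial is the only dominant monomial of the $q$-character of $V$; see \cite{FM} for these facts. Moreover, $V$ is simple over each of the two Borel subalgebras of $\U$; see \cite[Proposition 3.5]{HJ}. Denote by $v_-$ the lowest vector of $V$, and by $V_z$ the twist of $V$ by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$.

Let $M$ be a highest weight module of level $k$. Let $\kappa$ act by $q^{-(\mu,\nu)}$ on the product of the weight spaces of weights $\mu$ and $\nu$ in $M\ot V$. Write $\Rc_{12}(z)$ and $\Rc_{21}(z)$ for the actions of $\Rc$ and of its flip on $M\ot V_z$. The {\em quantum current} \cite{RS,DE}
\beq\label{cur}
\Lc(z)=\Rc_{21}(zq^k)\,\kappa\,\Rc_{12}(z)\,\kappa\colon\ M\ot V_{zq^{-k}}\to M\ot V_{zq^k}
\eeq
is the composition of two braidings, so it is an intertwiner. It takes every vector to a Laurent series in $z$.

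Let $L$ be the basic module, with highest vector $v_0$. Let $L'$ be the integrable level one module whose weights lie in $-\omega_i+Q$. By \cite{FJ}, each weight space of $L$ and $L'$ is an irreducible Fock module for the $h_{j,n}$. Its vector of least degree is extremal. There exist nonzero intertwiners, defined over $\QQ(q)$,
\beq\label{vo}
\Psi(z)\colon L\to V_z\ot L'\qquad\text{and}\qquad\Psi^*(z)\colon V_z\ot L'\to L,
\eeq
which are formal series whose coefficients of $z^n$ raise the degree by $n$. Indeed, the dual of $V$ is again fundamental. By \cite{DJO} it therefore suffices to know that, for each level one dominant affine weight $\nu$, the crystal of a fundamental module contains an element $b$ with $\varepsilon_j(b)\leqslant(\nu,\alpha_j)$ for all $j\in I\cup\{0\}$. This follows from its realization as a level one Demazure crystal \cite{Ka}, together with the diagram automorphisms.

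Let $\lambda$ be generic. The eigenvalues of the Casimir operator show, as usual, that $M(k,\lambda)$ and all $M(k+1,\lambda+\beta)$ are irreducible, and that the Verma filtration of $M(k,\lambda)\ot L$ splits. Hence
\beq\label{dec}
M(k,\lambda)\ot L=\bigoplus_{\beta\in Q}M(k+1,\lambda+\beta)\ot\Mc_\beta,
\eeq
where $\Mc_\beta$ is the space of singular vectors of weight $\lambda+\beta$. It has the same graded dimension as the weight $\beta$ subspace of $L$.

\subsection{Deformed $W$-algebra}

We recall the definition from \cite[Section 3]{FR}, whose parameters $(q,t)$ are our $(q_1,q_2)$. Let $\pi=\CC[y_j[-n]:j\in I,\,n>0]\vac$ be the Fock space for
\beq\label{heis}
\big[y_i[n],y_j[m]\big]=\frac1n(q_1^n-q_1^{-n})(q_2^n-q_2^{-n})\,\wtl C_{ij}(q^n)\,\delta_{n,-m}.
\eeq
For $\xi\in\h^*$, denote by $\pi(\xi)$ the space $\pi$ equipped with the fields
$$Y_j(z)=q^{-2(\xi,\omega_j)}\no{\exp\sum_{n\neq0}y_j[n]z^{-n}},\qquad A_j(z)=\no{Y_j(zq^{-1})Y_j(zq)\prod_{(\alpha_l,\alpha_j)=-1}Y_l(z)^{-1}}.$$
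Let $\Gamma=q_1^\ZZ q_2^\ZZ$ and write $Y_j(zae^u)=\sum_{n\geqslant0}Y^{(n)}_{j,a}u^n$ for $a\in\Gamma$. Let $\Hb$ be the commutative algebra of polynomials in the symbols $Y_{j,a}^{(n)}$ and $1/Y^{(0)}_{j,a}$. We give $Y_{j,a}^{(n)}$ the weight $\omega_j$, and call a monomial {\em dominant} if it has no negative exponents. By normal ordering, each $F\in\Hb$ defines a field $F(z)=\sum_nF_nz^{-n}$ on every $\pi(\xi)$.

Fix $i\in I$ and a sign. Put $(p,p')=(q_1^{-2},q_2^2)$ for $+$ and $(p,p')=(q_2^2,q_1^{-2})$ for $-$, so that $pp'=q^2$. After a rescaling of its argument, the screening current $S(w)=S_i^\pm(w)$ of \cite{FR} is a vertex operator with the following properties. It commutes with $Y_j$ for $j\neq i$. Its products with $Y_i(x)$, in the two orders, are the two expansions of $\phi_w(x)\no{Y_i(x)S(w)}$, and
\beq\label{scr}
\phi_w(x)=\frac{w-x/p'}{w-x},\qquad S(wp)=q^{-2}\no{A_i(wq)S(w)}.
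\eeq
On the vacuum module $\pi(-\rho)$ the series $S(w)\vac$ is regular at $w=0$. The screening operator $\Sb_i^\pm=\oint S(w)\,dw$ maps $\pi(-\rho)$ to another Fock module and kills $\vac$.

Let $\Wb\subset\Hb$ be the space of fields which commute with all $\Sb^\pm_i$. The {\em deformed $W$-algebra} $\Wc=\Wc_{q_1,q_2}(\g)$ is the algebra of operators on $\bigoplus_\xi\pi(\xi)$ generated by their coefficients. We call a graded $\Wc$-module {\em continuous} if, for each $N$, every element which kills the vectors of degree at most $N$ in all $\pi(\xi)$ also kills those of the module. Such a module extends to the usual completion of $\Wc$.

Denote by $F^w$ the result of the substitution $Y_i(x)\mapsto\phi_w(x)Y_i(x)$ in $F\in\Hb$. Define $\Pi_m(w)$ for $m\in\ZZ$ by $\Pi_0=1$ and $\Pi_{m+1}(w)=pq^{-2}A_i(wp^mq)\,\Pi_m(w)$.

\begin{lem}\label{crit}
Let $k$ be generic. The following conditions on $F\in\Hb$ are equivalent:
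\begin{enumerate}
\item[(a)] $F(z)$ commutes with $\Sb_i^\pm$;
\item[(b)] $\Sb_i^\pm F(z)\vac=0$ for $\vac\in\pi(-\rho)$;
\item[(c)] for each $b\in\Gamma$, the polar parts at $w=zb$ of the expressions $\Pi_m(w)F^{wp^m}$, $m\in\ZZ$, add up to zero.
\end{enumerate}
\end{lem}

\begin{proof}
By Wick's theorem, the commutator in (a) is the sum of the residues of $\no{F^wS(w)}\,dw$ at finitely many points of $z\Gamma$. By \eqref{scr}, the residues along $zbp^\ZZ$ add up to the residue at $zb$ of $S(w)$ times the sum in (c). So (c) implies (a), which implies (b).

Suppose that (b) holds. Apply the commutator to $\vac$, put $z=1$ and regard the $y_j[-n]$ as numbers, almost all zero. To obtain (c), it suffices to show that the derivatives of the $\log Y_j$ at the points of $\Gamma$, and of $\log S$ at points $b$ in distinct cosets of $p^\ZZ$, are linearly independent functions of these numbers modulo constants.

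The coefficient of $y_i[-n]w^n$ in $\log S(w)$ is $(q^{2n}+1)/(p^n-1)$. The functions $n\mapsto n^ra^n$, $a\in\Gamma$, are linearly independent and span a copy of the ring $\CC[n][\Gamma]$. A linear relation therefore gives polynomials $P_b$ such that $(q^{2n}+1)\sum_bP_b(n)b^n$ vanishes in $\CC[n][\Gamma/p^\ZZ]$. The first factor is not a zero divisor, since $q^2$ has infinite order in $\Gamma/p^\ZZ$. Thus all $P_b=0$. The relation then involves only the $\log Y_j$, so it is trivial.
\end{proof}

A computation of two residues shows that the fields
\beq\label{trunc}
T^\circ_i=Y_i(z)\big(1+A_i(zq)^{-1}\big)\qquad\text{and}\qquad T_j^\circ=Y_j(z),\quad j\neq i,
\eeq
commute with $\Sb_i^\pm$. The next lemma is a deformed analogue of a property of $q$-characters \cite{FM}.

\begin{lem}\label{dom}
Let $k$ be generic. Every nonzero $F\in\Wb$ contains a dominant monomial.
\end{lem}

\begin{proof}
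We begin with an observation on an arbitrary $G\in\Hb$.

\smallskip
\noindent$(*)$ {\em If the substitution $Y_i(zae^u)\mapsto(t-u)Y_i(zae^u)$ takes $G$ to an expression regular at $t=0$, then $G$ has no negative powers of $Y^{(0)}_{i,a}$.}
\smallskip

\noindent Indeed, suppose that the lowest power is $(Y_{i,a}^{(0)})^{-N}$ with $N>0$, and let $G_0$ be its coefficient. After the substitution, the coefficient of $t^{-N}$ is this power times the image of $G_0$ under $Y_{i,a}^{(n)}\mapsto-Y_{i,a}^{(n-1)}$, $n\geqslant1$. This is nonzero.

We use the sign $+$. Put $\ell(q_1^{-m}q_2^n)=m$, so that $\ell(q)=1$, $\ell(p)=2$ and $\ell(p')=0$. Let $d_n$ be the total degree in the variables $Y^{(s)}_{j,a}$ with $\ell(a)=n$. Let $G$ be the component of $F$ on which the sequence $(d_m)_{m<n}$ is lexicographically largest, smaller indices being compared first. We claim that $G$ has no negative powers of the $Y^{(0)}_{i,a}$ with $\ell(a)=n$. Applying the claim to all $n$ proves the lemma.

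If the claim fails, choose $i$ and $a$ with $\ell(a)=n$ so that $G$ has a negative power of $Y_{i,a}^{(0)}$ but none of $Y^{(0)}_{i,b}$, where $b=a/p'$. Put $w=zbe^t$. The sequence $(d_m)_{m<n}$ of $\Pi_r(w)$ is zero for $r\geqslant0$ and lexicographically negative for $r<0$. So Lemma \ref{crit}(c) implies that, for large $N$,
\beq\label{reg}
G^w+\sum_{r=1}^N\Pi_r(w)\,G^{wp^r}\in\Hb'[[t]],
\eeq
where $\Hb'\subset\Hb$ consists of the elements with no negative powers of $Y^{(0)}_{i,b}$.

Consider the continuous endomorphism of $\Hb'((t))$ which replaces $Y_i(x)$ by $Y_i(x)/\phi_w(x)$ near every point other than $za$, and by $(t-u)Y_i(x)/\phi_w(x)$ for $x=zae^u$. Near $zb$ the multiplier is $t-u$ times a unit of $\CC[[t,u]]$, and elsewhere it is a unit. Hence the endomorphism preserves $\Hb'[[t]]$ and kills $Y_i(w)$, which divides every $\Pi_r(w)$ with $r>0$. Applying it to \eqref{reg}, we find that $G$ satisfies the hypothesis of $(*)$. This is a contradiction.
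\end{proof}

\section{Coset fields and their free field realization}

\subsection{Construction of the fields}

We keep the notation of Section \ref{sec12}. Let $X_+\in\ndo V$ be the projection onto the weight space $\CC v_+$, and let $v_0^*$ be the covector dual to $v_0$. For $X\in\ndo V$ set
$$\Theta_X=\Psi^*(z_1)(X\ot1)\Psi(z_2),\qquad g(z_2/z_1)=v_0^*\,\Theta_{X_+}v_0.$$
The map $X\mapsto\Theta_X$ is $\U$-linear for the adjoint actions $u\cdot X=\sum u_{(1)}X\sigma(u_{(2)})$, where $X$ is regarded as a map $V_{z_2}\to V_{z_1}$.

\begin{lem}\label{rat}
The series $g$ is nonzero. There is a nonzero polynomial $d$ over $\QQ(q)$ such that all matrix entries of $d(z_2/z_1)\,g(z_2/z_1)^{-1}\Theta_X$, for all $X$, are Laurent polynomials in $z_1,z_2$.
\end{lem}

\begin{proof}
Put $\Psi_+=(v_+^*\ot1)\Psi$ and $\Psi^*_-=\Psi^*(v_-\ot\,\cdot\,)$. By \eqref{cop}, each of them is an eigenvector for the commutators with all $h_{j,n}$. Hence on every weight space it is a constant, times a power of $z$, times a fixed normally ordered exponential.

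It follows that $\Psi^*_-(z_1)\Psi_+(z_2)$ is an invertible series $g_0(z_2/z_1)$ times an operator with Laurent polynomial entries. The elements $X$ for which $g_0^{-1}\Theta_X$ has such entries thus form a nonzero graded submodule of $\om(V_{z_2},V_{z_1})[z_1^{\pm1},z_2^{\pm1}]$. A tensor product of two fundamental modules is irreducible for generic spectral parameters \cite{FM}. Therefore this submodule contains $d_0(z_2/z_1)\ndo V$ for some polynomial $d_0\neq0$. If $g\neq0$, we can take $d=d_0g/g_0$.

The covectors $v^*$ with $(v^*\ot1)\Psi v_0=0$ form a proper subspace of $V^*$ stable under all $e_j$ and $K_j$. This subspace is zero, so $\Psi_+v_0\neq0$. Being a normally ordered exponential applied to $v_0$, this vector has a nonzero component along the extremal vector $l_+\in L'$ of weight $-\omega_i$. In the same way, $v_0^*\Psi_-^*$ is nonzero on the extremal vector $l_-$ whose weight is opposite to that of $v_-$.

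The vectors $v_\pm$ lie in one irreducible $\U_q(\g)$-submodule of $V$, and the vectors $l_\pm$ in one of $L'$. The functional $v_0^*\Psi^*$ is a nonzero invariant pairing between these submodules, so it is nonzero on $v_+\ot l_+$. Thus the lowest term of $g$ is nonzero.
\end{proof}

Put $\Xi_X=q^{-2(\rho,\omega_i)}g^{-1}\Theta_X$. Suppose that it has no pole at $z_2/z_1=q^{-2k}$, which is the case for generic $k$. Write $\Lc(z)=\sum_{a,b}\Lc_{ab}(z)\ot E_{ab}$ in terms of the matrix units of $\ndo V$, and define the {\em coset field} on $M\ot L$ by
\beq\label{field}
\TT_i(z)=\sum_{n\in\ZZ}\TT_{i,n}z^{-n}=\sum_{a,b}\Lc_{ab}(z)\ot\Xi_{E_{ab}}(zq^k,zq^{-k}).
\eeq
If $\Xi_X$ is replaced by the quantum trace of $X$, this becomes the formula for the central elements at the level $k=-h^\vee$.

\begin{pro}\label{comm}
The operators $\TT_{i,n}$ commute with $\U$, lower the degree by $n$, and are natural with respect to homomorphisms of the modules $M$. For $M=M(k,\lambda)\cong\U^-$, their matrix entries are Laurent polynomials in the $q^{(\lambda,\omega_j)}$.
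\end{pro}

\begin{proof}
The map $\Lc\mapsto(1\ot\Psi^*(z_1))(\Lc\ot1)(1\ot\Psi(z_2))$ on $\om(M\ot V_{z_2},M\ot V_{z_1})$ is $\U$-linear for the adjoint actions. By Lemma \ref{rat}, it remains so after division by $g$ and the substitution $(z_1,z_2)=(zq^k,zq^{-k})$. Hence it takes the intertwiner \eqref{cur} to an intertwiner. The other statements are clear from \eqref{cur}.
\end{proof}

\subsection{Coherent vectors}

Let $\zeta=(\zeta_{j,n})$ and $\eta=(\eta_{j,n})$, with $j\in I$ and $n>0$, be variables of degree $n$. Let $X$ be a direct sum of highest weight modules. We call a vector $w\in X[[\zeta]]$, or a covector $w^*\colon X\to\CC[\eta]$, {\em coherent} if, respectively,
\begin{alignat*}{2}
\U^+_\beta\,w&=0\ \text{ for }\beta\notin Q^+,&\qquad\wtl h_{j,n}\,w&=\zeta_{j,n}\,w;\\
w^*\,\U^-_\beta&=0\ \text{ for }\beta\notin Q^+,&\qquad w^*\gamma^n\,\wtl h_{j,-n}&=\eta_{j,n}\,w^*.
\end{alignat*}
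Set $B_n=n\sum_{j,l}C_{jl}(q^n)\,\zeta_{j,n}\eta_{l,n}$.

\begin{lem}\label{coh}
Let $\lambda$ be generic.
\begin{enumerate}
\item[(a)] In $M(k,\lambda)$, the weights of coherent vectors lie in $\lambda-Q^+$, and those of coherent covectors lie in $\lambda+Q^+$. Those of weight $\lambda$ are the multiples of unique $|\zeta\rangle$ and $\langle\eta|$ normalized by $v_\lambda^*|\zeta\rangle=\langle\eta|v_\lambda=1$.
\item[(b)] Their pairing is
$$G_k=\langle\eta|\zeta\rangle=\exp\sum_{n>0}\frac{B_n}{(q^n-q^{-n})(q^{2n(k+h^\vee)}-1)}.$$
\item[(c)] In $\ndo V$ we have $\langle\eta|\Lc(z)|\zeta\rangle=G_k\,\Lambda(z)\,q^{2\rho}$, where $q^\mu$ acts on the weight $\nu$ by $q^{(\mu,\nu)}$ and
$$\Lambda(z)=q^{-2(\lambda+\rho)}\exp\sum_{n>0,\,j}\frac{n}{[n]}\big(\eta_{j,n}z^nh_{j,n}+\zeta_{j,n}z^{-n}h_{j,-n}\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Covectors are functionals on $\U^-$. By \eqref{pbw}, the first condition of coherence says that such a functional factors through $H^-\ot N^-_>$. In weight $\lambda$ it factors through $H^-$, where the second condition determines it up to a factor. Since $M(k,\lambda)$ is irreducible, the map $w\mapsto(u\mapsto v_\lambda^*uw)$ identifies it with the graded dual of $\U^+$. So the same argument applies to vectors.

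(b) Substitute \eqref{fact} into $\langle\eta|\Omega|\zeta\rangle$. The nonconstant terms of $\Rc^<$ kill $|\zeta\rangle$. Once they are omitted, each nonconstant term of $\Rc^>$ gives an element $\sigma(b)$ of weight outside $Q^+$, which kills $\langle\eta|$. So only $\Rc^0$ contributes.

By \eqref{cop} and the antipode axiom, $\langle\eta|\sigma(\wtl h_{j,-n})=-\eta_{j,n}\langle\eta|$. The exponent of $\Rc^0$ equals
$$-\sum_{n,j,l}\frac{n}{q^n-q^{-n}}\,C_{jl}(q^n)\,\wtl h_{j,n}\ot\wtl h_{l,-n}.$$
On the other hand, the degree $n$ part of $|\zeta\rangle$ has degree $n$ in $\zeta$. Hence \eqref{cas} gives
$$G_k\big|_{\zeta_{j,n}\mapsto q_1^{2n}\zeta_{j,n}}=G_k\,\exp\sum_{n>0}\frac{B_n}{q^n-q^{-n}}.$$
As $q_1$ is not a root of unity, the stated series is the only solution with constant term $1$.

(c) Substitute \eqref{fact} into \eqref{cur}. The outer factors $\Rc^>_{21}$ and $\Rc^<_{12}$ act trivially on $\langle\eta|$ and $|\zeta\rangle$, and the two factors $\Rc^0$ act through the eigenvalues. The nonconstant terms of the inner factors $\Rc_{21}^<$ and $\Rc_{12}^>$ all raise the weight in $M(k,\lambda)$. They do not contribute, since $\langle\eta|$ and $|\zeta\rangle$ have the same weight. Finally, the two factors $\kappa$ give $q^{-2\lambda}$.
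\end{proof}

\subsection{Free field realization}

Identify $\zeta_{j,n}$ and $\eta_{j,n}$ with the commuting symbols of $y_j[n]$ and $y_j[-n]$, and put $\xi=\lambda+\rho$. Then $\Lambda(z)v_+=Y_i(z)v_+$, and \eqref{modes} gives
$$\Lambda(z)\,x^-_{j,r}\,\Lambda(z)^{-1}=\sum_{b,s}(b\partial_b)^s\big(b^rA_j(zb)^{-1}\big)\,x_{j,b,s}.$$
Hence the matrix entries of $\Lambda(z)$ belong to $\Hb$. On the weight $\omega_i-\sum_jn_j\alpha_j$, each of them is $Y_i(z)$ times a polynomial in the $A_j(zb)^{-1}$ and their derivatives, homogeneous of degree $n_j$ for each $j$. Define
\beq\label{symb}
T_i=\varphi\big(\Lambda(z)q^{2\rho}\big)\in\Hb,\qquad\text{where}\quad\varphi(X)=v_0^*\,\Xi_X(zq^k,zq^{-k})\,v_0 .
\eeq
The functional $\varphi$ does not depend on $z$ or $\lambda$. By the normalization of $\Xi$, the element $T_i$ equals $Y_i(z)$ plus terms of lower weight.

\begin{thm}\label{free}
For generic $\lambda$ there is a graded isomorphism $\Mc_0\cong\pi(\lambda+\rho)$ which takes $v_\lambda\ot v_0$ to $\vac$ and each $\TT_i(z)$ to $T_i(z)$. It takes the restriction of $\langle\eta|\ot v_0^*$ to the eigencovector of the $y_j[-n]$ with eigenvalues $\eta_{j,n}$ and value $1$ on $\vac$.
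\end{thm}

\begin{proof}
By the formulas for $\Delta e_j$ and $\Delta f_j$, both $w=|\zeta\rangle\ot v_0$ and $w^*=\langle\eta|\ot v_0^*$ are coherent of weight $\lambda$. So are their components in \eqref{dec}. By Lemma \ref{coh}(a), $w$ has components only for $\beta\in Q^+$, and $w^*$ only for $\beta\in-Q^+$. Thus only $\beta=0$ contributes to their pairing.

By the same lemma, the components with $\beta=0$ are $|\zeta\rangle\ot s(\zeta)$ and $\langle\eta|\ot s^*(\eta)$. Here the first factors are taken at the level $k+1$, we have $s(\zeta)\in\Mc_0[[\zeta]]$, and $s^*(\eta)$ is the restriction of $w^*$ to $\Mc_0$. Therefore
$$s^*(\eta)\,s(\zeta)=\frac{G_k}{G_{k+1}}=\exp\sum_{n>0}\frac{B_n}{(q_1^n-q_1^{-n})(q_2^n-q_2^{-n})}.$$
By \eqref{heis}, this is exactly the pairing in $\pi$ of the normalized eigencovector of the $y_j[-n]$ and the normalized eigenvector of the $y_j[n]$, with eigenvalues $\eta$ and $\zeta$. It is nondegenerate in each degree, and $\Mc_0$ has the graded dimension of $\pi$. So the coefficients of $s(\zeta)$ and $s^*(\eta)$ are bases of $\Mc_0$ and of its graded dual. There is thus an isomorphism $\Mc_0\cong\pi$ which takes $s(\zeta)$ and $s^*(\eta)$ to this eigenvector and eigencovector.

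By Proposition \ref{comm}, $\TT_i(z)$ acts in \eqref{dec} on the second tensor factors only. Lemma \ref{coh}(c) gives $w^*\,\TT_i(z)\,w=G_k\,T_i$, and so
$$s^*(\eta)\,\TT_i(z)\,s(\zeta)=\frac{G_k}{G_{k+1}}\,T_i .$$
These are the matrix elements of the normally ordered field with the symbol $T_i$.
\end{proof}

\section{Identification with the deformed $W$-algebra}

The level $k$ is generic in Sections \ref{sec31}--\ref{sec33}. By a {\em word} in some fields we mean a product of their coefficients.

\subsection{Screening operators}\label{sec31}

Fix $i\in I$. Let $s_i$ be the simple reflection, let $T_j^\circ$ be the fields \eqref{trunc}, and let $\vac^*$ be the covector dual to $\vac$.

\begin{lem}\label{even}
Let $B$ be a word in the fields $T_j$ and $T_j^\circ$, $j\in I$. Then $\vac^*B\vac$, computed in $\pi(\xi)$, is invariant under $\xi\mapsto s_i\xi$.
\end{lem}

\begin{proof}
Restrict $\eta$ by the conditions
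\beq\label{cond}
\sum_jC_{ij}(q^n)\,\eta_{j,n}=0\quad\text{for all }n>0,
\eeq
which say that $\langle\eta|h_{i,-n}=0$. The functional $u\mapsto\langle\eta|uv_\lambda$ on $\U^-$ does not depend on $\lambda$, and it vanishes on $f_i\U^-$. It also vanishes on $\U^-f_i$. Indeed, by \eqref{pbw} it suffices to test it on $H^-x^+_{i,-n}f_i$. Up to a Cartan factor, $[x^+_{i,-n},f_i]$ is a polynomial in the $h_{i,-m}$ without constant term, and the assertion follows.

Let $B$ be a word in the $\TT_j$, and write
$$(1\ot v_0^*)\,B\,(v_\lambda\ot v_0)=u(\lambda)v_\lambda.$$
The element $u(\lambda)\in\U^-$ has weight zero and is a Laurent polynomial in the $q^{(\lambda,\omega_j)}$. Put $\lambda'=s_i(\lambda+\rho)-\rho$. If $n=(\lambda+\rho,\alpha_i)$ is a positive integer, then $f_i^nv_\lambda$ generates a copy of $M(k,\lambda')$. Since $f_i$ kills $v_0$ and $v_0^*$, Proposition \ref{comm} yields
$$f_i^n\,u(\lambda)=u(\lambda')\,f_i^n.$$
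Apply $n$ times the skew derivation of $\U^-$ given by $f_j\mapsto\delta_{ij}$; see \cite[1.2.13]{Lu}. As $u(\lambda')$ has weight zero, we get $u(\lambda)\equiv u(\lambda')$ modulo $f_i\U^-+\U^-f_i$.

Such $\lambda$ are Zariski dense in the torus with coordinates $q^{(\lambda,\omega_j)}$. Hence, by Theorem \ref{free}, the series
\beq\label{corr}
s^*(\eta)\,T_{j_1}(z_1)\cdots T_{j_r}(z_r)\,\vac
\eeq
is invariant under $\xi\mapsto s_i\xi$ whenever \eqref{cond} holds.

Put $\widehat Y_j(x)=\exp\sum_n\eta_{j,n}x^n$, and define $\widehat A_j$ from these in the same way as $A_j$. Condition \eqref{cond} means that $\widehat A_i=1$, while the $\log\widehat A_j$ with $j\neq i$ are arbitrary series without constant term. Divide \eqref{corr} by $\prod_l\widehat Y_{j_l}(z_l)$ and by the contractions of the $Y_{j_l}(z_l)$ with each other. By Wick's theorem, the result is a polynomial in the $\widehat A_j(z_lq^m)^{-1}$, $j\neq i$, and their derivatives, with coefficients rational in $z_1,\ldots,z_r$.

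For generic $z_l$ the points $z_lq^m$ are distinct, so these quantities are algebraically independent by Hermite interpolation. Thus the invariance persists if, for some of the indices $l$, we set to zero all the quantities attached to $z_l$. This replaces $T_{j_l}$ by the sum of its terms which contain no $A_j$ with $j\neq i$. That sum is $Y_{j_l}(z_l)$ if $j_l\neq i$, and is $Y_i(z_l)(1+cA_i(z_lq)^{-1})$ for some constant $c$ if $j_l=i$. Finally, the case $r=1$ shows that $q^{-2(\xi,\omega_i)}(1+cq^{2(\xi,\alpha_i)})$ is invariant, so $c=1$.
\end{proof}

\begin{pro}\label{inW}
All $T_j$ belong to $\Wb$.
\end{pro}

\begin{proof}
Realize $y_l[-n]$ by multiplication and $y_l[n]$ by differentiation. For fixed $q$, the matrix entries of the $T_l^\circ$ are Laurent polynomials in $q_1$, and the operators $y_l[n]$, $n>0$, vanish at $q_1=1$. At this value, $T^\circ_{l,-n}$ with $n>0$ is the multiplication by a polynomial of degree $n$. Up to a nonzero factor, its linear part is $y_l[-n]$ for $l\neq i$, while for $l=i$ it is
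$$\big(1-q^{2n+2(\xi,\alpha_i)}\big)\,y_i[-n]+\text{a combination of the other }y_l[-n].$$
For $\xi_1=s_i(-\rho)$ we have $(\xi_1,\alpha_i)=1$, so the displayed coefficient is nonzero. Hence the ordered words $B_1,\ldots,B_r$ of a given degree $N$ in the $T^\circ_{l,-n}$ take $\vac$ to a basis of the degree $N$ component of $\pi(\xi_1)$. This holds at $q_1=1$, and therefore for generic $k$.

In the same way, there are words $B'_1,\ldots,B'_r$ in the $T^\circ_{l,n}$ such that the $\vac^*B_m'$ form a basis of the dual component for generic $\xi$.

Write
$$T_{j,-N}\vac=\sum_lc_l(\xi)\,B_l\vac .$$
The $c_l$ are rational functions of the $q^{(\xi,\omega_m)}$ and are regular at $\xi_1$. They are determined by the linear system
$$\sum_lc_l\,\vac^*B'_mB_l\vac=\vac^*B_m'T_{j,-N}\vac,\qquad m=1,\ldots,r,$$
so they are $s_i$-invariant by Lemma \ref{even}. Consequently they are regular at $-\rho$ as well. On $\pi(-\rho)$ the operators $\Sb_i^\pm$ kill all $B_l\vac$. So they kill $T_j(z)\vac$, and Lemma \ref{crit} applies.
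\end{proof}

\subsection{Generators}

\begin{pro}\label{gen}
For any $x\in\Wc$ and $N\geqslant0$, there is a linear combination of words in the $T_j$ which agrees with $x$ on the vectors of degree at most $N$ in all $\pi(\xi)$.
\end{pro}

\begin{proof}
Consider the product $T_{j_1}(z_1)\cdots T_{j_r}(z_r)$ divided by the contractions of the $Y_{j_l}(z_l)$ with each other. All contractions which involve some $A_j$ are rational. So we obtain a finite sum of normally ordered terms with coefficients rational in the ratios $z_l/z_m$. Its term of highest weight is $\no{Y_{j_1}(z_1)\cdots Y_{j_r}(z_r)}$.

Multiply the sum by a common denominator $D$, a polynomial in these ratios, and call the result $\mathbf T$. It has Laurent polynomial matrix entries and commutes with the screening operators. Hence its Taylor coefficients at $z_l=za_le^{u_l}$, $a_l\in\Gamma$, belong to $\Wb$. Expand $1/D$ in $\CC((u_1))\cdots((u_r))$. The coefficient of $u_1^{n_1}\cdots u_r^{n_r}$ in $\mathbf T/D$ is a finite combination of these Taylor coefficients. It is an element of $\Wb$ of the form
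$$T_P=P+\text{terms of lower weight},\qquad\text{where}\quad P=Y^{(n_1)}_{j_1,a_1}\cdots Y^{(n_r)}_{j_r,a_r}.$$

The $T_P$ span $\Wb$. Indeed, given $F\in\Wb$, take a dominant monomial $P$ of $F$ whose weight $\mu$ has maximal $(\mu,\rho)$, and remove it by subtracting a multiple of $T_P$. The values $2(\mu,\rho)$ are nonnegative integers, so after finitely many steps no dominant monomial is left. By Lemma \ref{dom}, the remainder is zero.

Finally, only finitely many coefficients of $\mathbf T$ act nontrivially between two given homogeneous components of $\pi$. On vectors of bounded degree, each of them is a finite combination of words in the $T_j$ which does not depend on $\xi$. This proves the statement for the coefficients of the fields $T_P(z)$, and hence for their products.
\end{proof}

\subsection{Main theorem}\label{sec33}

\begin{thm}\label{main}
Let $\g$ be simply laced, let $k$ be generic, and let $\Wc=\Wc_{q_1,q_2}(\g)$ with $q_1=q^{k+h^\vee}$ and $q_2=q^{k+h^\vee+1}$.
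\begin{enumerate}
\item[(a)] For every highest weight module $M$ of level $k$, the assignments $T_i(z)\mapsto\TT_i(z)$ define a unique structure of a continuous $\Wc$-module on $M\ot L$. This action commutes with $\U$.
\item[(b)] For generic $\lambda$, there is an isomorphism of $\U\ot\Wc$-modules
$$M(k,\lambda)\ot L\cong\bigoplus_{\beta\in Q}M(k+1,\lambda+\beta)\ot\pi(\xi_\beta),\qquad\xi_\beta=\lambda+\rho-(k+h^\vee)\beta.$$
The $\Wc$-modules $\pi(\xi_\beta)$ are irreducible and pairwise nonisomorphic.
\item[(c)] For generic $\lambda$, every operator on $M(k,\lambda)\ot L$ which commutes with one of the algebras $\U$, $\Wc$ agrees on any finite-dimensional subspace with an element of the other.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove (b) for the action of the fields $\TT_j$ and $T_j$.

The field $q^{2(\xi,\omega_j)}T_j(z)$ is a polynomial in the $q^{2(\xi,\alpha_l)}$ with constant term $\no{\exp\sum_ny_j[n]z^{-n}}$. Words in these exponentials generate $\pi$ from $\vac$, and its graded dual from $\vac^*$. So the same holds for words in the $T_j$ when $\xi$ is generic. Thus every $\pi(\xi_\beta)$ is irreducible.

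By Lemma \ref{even}, the eigenvalue of $T_{j,0}$ on $\vac$ is a Weyl group invariant Laurent polynomial with highest term $q^{-2(\xi,\omega_j)}$. These polynomials generate all invariants, so they separate the orbits of the Weyl group on the torus. As $k$ and $\lambda$ are generic, the $\pi(\xi_\beta)$ are pairwise nonisomorphic.

Let $\widehat\lambda$ be the affine highest weight of $M(k,\lambda)$, and let $\nu$ be an extremal affine weight of $L$. For generic $\lambda$, the singular vectors of affine weight $\widehat\lambda+\nu$ in $M(k,\lambda)\ot L$ form a line. Hence the same holds on a Zariski open subset of the torus. A word $B$ of degree zero in the $\TT_j$ acts on this line by a scalar $E_B(\widehat\lambda,\nu)$, which is rational in the $q^{(\lambda,\omega_j)}$. We claim that
\beq\label{weyl}
E_B(\widehat\lambda,\nu)=E_B(s_i\cdot\widehat\lambda,\,s_i\nu)\qquad\text{for all }i\in I\cup\{0\},
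\eeq
where the dot denotes the shifted action of the affine Weyl group.

By Zariski density, we may assume that $n=(\widehat\lambda,\alpha_i)+1$ is a large integer and that both sides are computed on such lines. Let $s$ span the first line. Then $f_i^{\,n+(\nu,\alpha_i)}s$ is singular of affine weight $s_i\cdot\widehat\lambda+s_i\nu$. It is nonzero, because $M(k,\lambda)\ot L$ is free over $\U^-$. Let $M'$ be the Verma submodule generated by $f_i^nv_\lambda$. Since $f_i$ is locally nilpotent on $(M(k,\lambda)/M')\ot L$, our vector lies in $M'\ot L$. Now \eqref{weyl} follows from Proposition \ref{comm}.

The translation by $-\beta$ takes the extremal affine weight with finite part $\beta$ to the highest weight of $L$. Its shifted action takes $\lambda$ to $\lambda-(k+h^\vee)\beta$. So, by \eqref{weyl} and Theorem \ref{free}, every word of degree zero has the same eigenvalue on the lowest vector $s$ of $\Mc_\beta$ as on $\vac\in\pi(\xi_\beta)$.

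If a homogeneous combination $B$ of words kills $s$, it follows that $\vac^*B'B\vac=0$ for all words $B'$, and hence that $B\vac=0$. Thus the submodule generated by $s$ maps onto $\pi(\xi_\beta)$. Up to a shift of degree, $\Mc_\beta$ and $\pi$ have the same graded dimension. Therefore $\Mc_\beta\cong\pi(\xi_\beta)$, and \eqref{dec} gives the decomposition.

We turn to (a). Suppose that a combination of words in the $T_j$ kills the vectors of degree at most $N$ in all $\pi(\xi)$. By the decomposition, the same combination in the $\TT_j$ kills the vectors of degree at most $N$ in $M(k,\lambda)\ot L$ for generic $\lambda$. By Proposition \ref{comm}, it does so for all $\lambda$, and also on $M\ot L$ for every quotient $M$. We may therefore let $x\in\Wc$ act on these vectors by any combination supplied by Proposition \ref{gen}. This defines a continuous action which commutes with $\U$, and it is the only one. By uniqueness, the decomposition above is one of $\U\ot\Wc$-modules.

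Finally, (c) follows from (b) and the Jacobson density theorem.
\end{proof}

\subsection{Positive integer levels}

\begin{thm}
Let $k_0$ be a positive integer, and let $M$ be a highest weight module of level $k_0$. Then the fields \eqref{field} are defined on $M\ot L$ and commute with $\U$. In particular, they act on the multiplicity spaces of $M\ot L$ when $M$ is integrable.

Moreover, let $B$ be a combination of words whose coefficients are rational functions of $q^k$, regular at $q^{k_0}$. If $B$ kills the vectors of degree at most $N$ in all $\pi(\xi)$ for generic $k$, then it kills those of $M\ot L$.
\end{thm}

\begin{proof}
It suffices to show that $\Xi$ has no pole at $z_2/z_1=q^{-2k_0}$. The remaining statements then follow from Proposition \ref{comm} and by specialization from Theorem \ref{main}(a).

Suppose that there is a pole. Let $\Xi'\neq0$ be the leading Laurent coefficient at $q^k=q^{k_0}$, and define $\varphi'$, $\TT'$ and $T'$ from $\Xi'$ by \eqref{field} and \eqref{symb}. The map $\Xi'$ is $\U$-linear, so Proposition \ref{comm} and Theorem \ref{free} apply to $\TT'$ at the level $k_0$.

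We claim that $T'\neq0$. Otherwise $\TT'(z)(v_\lambda\ot v_0)=0$ for all generic $\lambda$. Applying $1\ot v_0^*$ and using \eqref{cur}, we get $\varphi'(aq^{-2\lambda})=0$ for all $a\in\U^+$. These operators span $\ndo V$ by Burnside's theorem, so $\varphi'=0$. But $\U$-linearity expresses all matrix entries of $\Xi'$ through $\varphi'$, which gives $\Xi'=0$. This proves the claim.

The element $T_i$ involves only the points $zq^s$ with $0\leqslant s\leqslant h^\vee$. Fix a node $j$ and the sign $+$. For generic $k$ and $b=q^s$ with $-2\leqslant s\leqslant h^\vee-2$, condition (c) of Lemma \ref{crit} says that
$$T_i^w+pq^{-2}A_j(wq)\,T_i^{wp}\quad\text{is regular at }w=zb.$$
Since $2(k_0+h^\vee)>h^\vee+2$, the multipliers $\phi_w$ and $\phi_{wp}$ acquire no new zeros or poles at these points when $k=k_0$. Hence $T'$ satisfies the same condition.

Let $G$ be a nonzero component of $T'$ of maximal weight $\mu$. The weight $\mu+\alpha_j$ part of the condition says that $G^{wp}$ is regular at $w=zb$. Now $\phi_{wp}(x)$ has a simple zero at $x=wq^2$ and is a unit at the other points involved. So, by $(*)$, $G$ has no negative powers of $Y^{(0)}_{j,bq^2}$. As $j$ and $b$ are arbitrary, all monomials of $G$ are dominant.

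On the generalized eigenspace of the $h_{j,n}$ in $V$ labelled by a monomial $m$ of the $q$-character, $\Lambda(z)$ is $m$ times a polynomial in the derivatives of the $\log Y_j(zq^s)$. Only the highest $m$ is dominant, so $G$ is a multiple of $Y_i(z)$. However, the coefficient of $Y_i(z)$ in $T_i$ is $1$, so its coefficient in $T'$ is zero. This contradiction completes the proof.
\end{proof}

\end{document}
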